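\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Haefliger-Reeb theorem for \'etale relations]
{A Haefliger-Reeb theorem for \'etale equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an \'etale equivalence relation on a finite-dimensional space is
equivalent to a free action of some $\RR^N$ on a locally compact, Hausdorff
space if and only if it has polynomial growth. For the relations which present
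locally Hausdorff spaces we find the best value of $N$. Every second-countable
$n$-manifold, Hausdorff or not, is the base of a principal $\RR^{n+1}$-bundle
with Hausdorff total space, and for each $n\ge1$ there is a smooth $n$-manifold
over which no bundle with fibre $\RR^n$ has Hausdorff total space. The case
$n=1$ gives a negative answer to Gabard's question on the existence of Haefliger
twistors.
\end{abstract}

\maketitle

\section{Introduction}

Haefliger and Reeb proved in 1957 that the leaf space of a foliation of the
plane is a simply connected one-manifold, usually not Hausdorff, and they stated
that every second-countable, simply connected one-manifold arises in this way
\cite{HR}. Their paper made non-Hausdorff manifolds a standard tool for studying
foliations and flows, and it leads to a realisation problem: which badly behaved
quotient spaces are spaces of Euclidean leaves in a Hausdorff space? For
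one-manifolds which are not simply connected, the problem was raised by Gabard
after a discussion with Haefliger \cite[\S3.2]{Gab}. He asked for a construction
which exhibits every one-manifold as the base of a fibration of a Hausdorff
surface by lines, and called such a surface a \emph{Haefliger twistor}. Here we
answer this question, and then solve the realisation problem for free actions of
$\RR^N$ and all finite-dimensional \'etale equivalence relations.

Twistors need not exist. In Theorem~\ref{thm:lower} we construct, for each
$n\ge1$, a connected smooth $n$-manifold over which no locally trivial bundle
with fibre $\RR^k$, $k\le n$, has Hausdorff total space. For $n=1$ it is made
from four copies of the line. One more dimension is always enough:
Theorem~\ref{thm:upper} says that every second-countable, locally compact,
locally Hausdorff space of dimension $n$ is the base of a principal
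$\RR^{n+1}$-bundle with Hausdorff total space. So every second-countable
$n$-manifold is the orbit space of a free action of $\RR^{n+1}$ on a Hausdorff
$(2n+1)$-manifold. This is a topological relative of Jouanolou's device
\cite{Jou}. The lower bound is a Borsuk-Ulam argument in the tradition of van
Kampen and Flores (see \cite{Mat}).

A locally Hausdorff space can be presented by the \'etale equivalence relation
which glues its charts together. An Huef, Kumjian and Sims proved that the
groupoid of a free Cartan transformation group is equivalent to a relation of
this kind \cite[Theorem~4.5]{aHKS}, and Theorem~\ref{thm:upper} provides a
converse. General \'etale equivalence relations describe much worse quotients,
such as the leaf spaces of minimal foliations without holonomy, and for these it
is natural to ask for a realisation up to groupoid equivalence. Our main result,
Theorem~\ref{thm:main}, is that an \'etale equivalence relation with
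finite-dimensional unit space is equivalent to a free action of some $\RR^N$ if
and only if it has polynomial growth. No compact generation or doubling
condition is assumed. In particular, every free action of a finitely generated
nilpotent group on a finite-dimensional compact metric space is a cross-section
of a free $\RR^N$-action. Example~\ref{ex:infinite} shows that the hypothesis on
the dimension cannot be dropped.

The closest earlier result is in Borel combinatorics. Building on work of
Krauthgamer and Lee \cite{KL} and Papasoglu \cite{Pap}, Bernshteyn and Yu proved
that every Borel graph of polynomial growth has a Borel coarse embedding into a
free action of some $\ZZ^N$ \cite{BY}. The same statement with ``continuous'' in
place of ``Borel'' is false, even for Cantor actions of the Heisenberg group
(Example~\ref{ex:heisenberg}), so it is essential to use real coefficients. In
the topological setting, Austad and B\"onicke have shown that polynomial growth
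bounds the dynamic asymptotic dimension of a principal ample groupoid \cite{AB},
and Buss and Kranz have studied obstructions to realising \'etale groupoids by
partial actions of discrete groups \cite{BK}.

To prove Theorem~\ref{thm:main} we construct a proper continuous cocycle with
values in $\RR^N$. As in Assouad's embedding theorem \cite{Ass} and in
\cite{KL,BY}, it is a sum of contributions from a sequence of scales. At each
scale we cut the orbits into clusters by the ball-growing method of \cite{AP}.
The clusters do not vary continuously from orbit to orbit. However, they are
produced by a local rule, and a general-position argument shows that this rule
has at most $2^n$ outcomes near any point of an $n$-dimensional unit space. This
allows us to replace the clusters by continuous bump functions with bounded
overlap.

\section{Preliminaries}\label{sec:prelim}

All spaces, groups and groupoids are second countable. Manifolds are not assumed
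to be Hausdorff. A space $X$ is \emph{locally compact and locally Hausdorff} if
it is covered by open sets which are locally compact and Hausdorff, and we write
$\dim X\le n$ if these sets can be chosen with covering dimension at most $n$.
Every Hausdorff open subset of $X$ is then locally compact, metrisable and of
dimension at most $n$. Bundles are locally trivial, and $|v|$ is the Euclidean
norm of a vector $v$.

We use the following classical facts about a separable metrisable space $Z$ with
$\dim Z\le n$, where $n\ge0$ (see \cite[Chapters~III, V and~VI]{HW}).
\begin{itemize}
\item[(D1)] Every subspace of $Z$ has dimension at most $n$. If $Z$ is locally
compact, so does its one-point compactification.
\item[(D2)] For every finite open cover $U_1,\dots,U_Q$ of $Z$ there is a
partition of unity $\phi_1,\dots,\phi_Q$ with $\supp\phi_q\subset U_q$ such that
each point lies in at most $n+1$ of the supports.
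\item[(D3)] Every continuous map from a closed subset of $Z$ to the sphere $S^n$
extends continuously to $Z$.
\item[(D4)] If $Z$ is compact, then the maps which omit a given value are dense
in $C(Z,\RR^{n+1})$.
\end{itemize}

An \emph{\'etale relation} on $Y$ is a locally compact, Hausdorff, principal
groupoid $G$ with unit space $Y$ whose range and source maps $r,s$ are local
homeomorphisms. We write $(x,y)$ for the element with range $x$ and source $y$;
the topology of $G$ may be finer than that of $Y\times Y$. The unit space is open
and closed in $G$, and products of open sets are open. A \emph{bisection} is a
subset on which $r$ and $s$ are injective. A compact subset of $G$ is covered by
finitely many open bisections, so it meets the fibres of $r$ and $s$ in sets of
bounded size. For $K\subset G$ we write $K^my$ for the set of products of $m$
elements of $K$ with source $y$.

\begin{defn}\label{dfn:growth}
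An \'etale relation $G$ on $Y$ has \emph{polynomial growth of degree at most
$d$} if for every compact $K\subset G$ there is a constant $C$ such that
$|K^my|\le Cm^d$ for all $y\in Y$ and $m\ge1$. A locally compact group has
polynomial growth of degree at most $d$ if, for every compact subset $V$, the
Haar measure of $V^m$ is $O(m^d)$. \emph{Polynomial growth} means polynomial
growth of some finite degree.
\end{defn}

For example, let $X$ be locally compact and locally Hausdorff, let $Y$ be the
disjoint union of a countable cover of $X$ by Hausdorff open sets, and let
$\psi:Y\to X$ be the natural map. Then
$R(\psi)=\{(x,y)\in Y\times Y:\psi(x)=\psi(y)\}$ is an \'etale relation
\cite[\S4]{aHKS}. A compact subset of $Y$ meets the orbits in sets of bounded
size, so $R(\psi)$ has polynomial growth of degree $0$.

An \emph{equivalence} between locally compact, Hausdorff groupoids $G$ and $G'$
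is a locally compact, Hausdorff space $Z$ with commuting free and proper actions
of $G$ and $G'$, whose fibre maps are open and identify $Z/G'$ and
$G\backslash Z$ with the unit spaces of $G$ and $G'$ respectively \cite{MRW}. We
say that $G$ is \emph{equivalent to an action} of a group $H$ if it is
equivalent to the transformation groupoid of a continuous action of $H$ on a
locally compact, Hausdorff space.

\section{Hausdorff bundles over locally Hausdorff spaces}\label{sec:upper}

Our bundle will be built by adding one chart at a time. The following lemma
supplies the gluing maps. We write the action on a principal $\RR^{n+1}$-bundle
additively, so that two points $p,p'$ of the same fibre have a difference
$p-p'\in\RR^{n+1}$.

\begin{lemma}\label{lem:section}
Let $X$ be a locally compact, locally Hausdorff space with $\dim X\le n$, and
let $\pi:P\to X$ be a principal $\RR^{n+1}$-bundle such that $P$ is Hausdorff.
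Over every Hausdorff open set $W\subset X$ there is a continuous section
$\sigma$ which is proper as a map from $W$ to $P$.
\end{lemma}

\begin{proof}
Since $W$ is paracompact, there is a continuous section $\sigma_0$ over $W$. Fix
a proper continuous function $\lambda:W\to[1,\infty)$. For $j\ge1$, choose
Hausdorff open sets $V_j\subset X$, continuous sections $\tau_j:V_j\to P$ and
compactly supported continuous functions $\beta_j:V_j\to[0,1]$ such that the
interiors $O_j$ of the sets $\beta_j^{-1}(1)$ cover $X$. Let
\[
W_j=\{w\in W\cap V_j:\beta_j(w)>0\},\qquad m_j=4^{-j}\beta_j\lambda
\quad\text{on }W_j.
\]
We construct continuous sections $\sigma_j$ over $W$ such that
\begin{equation}\label{eq:push}
|\sigma_j-\sigma_{j-1}|\le2\cdot4^{-j}\lambda\ \text{ on }W
\qquad\text{and}\qquad
|\sigma_j-\tau_j|\ge m_j\ \text{ on }W_j.
\end{equation}

Suppose that $\sigma_{j-1}$ is given. Let $E$ be the set of points of $W_j$ at
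which $|\sigma_{j-1}-\tau_j|\le m_j$, and let $E_0$ be the closed subset on
which equality holds. By~(D3), the map $(\sigma_{j-1}-\tau_j)/m_j:E_0\to S^n$
has a continuous extension $u:E\to S^n$. Put $\sigma_j=\tau_j+m_ju$ on $E$ and
$\sigma_j=\sigma_{j-1}$ on $W\setminus E$. Then $|\sigma_j-\sigma_{j-1}|\le2m_j$
on $E$, so \eqref{eq:push} holds. The two formulas agree on $E_0$, so $\sigma_j$
is continuous on the open set $W_j$.

To prove continuity at $w\in W\setminus W_j$, it suffices to show that every
sequence $(w_k)$ in $E$ which converges to $w$ has a subsequence along which
$\beta_j(w_k)\to0$. The differences $\tau_j(w_k)-\sigma_{j-1}(w_k)$ are bounded,
so we may assume that $\tau_j(w_k)$ converges to a point $p\in\pi^{-1}(w)$. We
may also assume that $(w_k)$ converges in $V_j$ to a point $w'\in\supp\beta_j$.
Then $\tau_j(w_k)\to\tau_j(w')$. As $P$ is Hausdorff, $p=\tau_j(w')$, and so
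$w=w'$. Since $w\notin W_j$, we get $\beta_j(w_k)\to\beta_j(w)=0$. This completes
the construction.

By \eqref{eq:push}, the $\sigma_j$ converge locally uniformly to a continuous
section $\sigma$, and on $W\cap O_j$ we have
\begin{equation}\label{eq:far}
|\sigma-\tau_j|\ge4^{-j}\lambda-\sum_{i>j}2\cdot4^{-i}\lambda
=\tfrac13\,4^{-j}\lambda.
\end{equation}
Suppose that $\sigma(w_k)\to p$ in $P$, and choose $j$ with $\pi(p)\in O_j$. Then
eventually $w_k\in O_j$, and $\sigma(w_k)-\tau_j(w_k)\to p-\tau_j(\pi(p))$. By
\eqref{eq:far} the numbers $\lambda(w_k)$ are bounded, so $(w_k)$ has a
subsequence which converges in $W$. Hence $\sigma$ is proper.
\end{proof}

\begin{thm}\label{thm:upper}
Let $X$ be a locally compact, locally Hausdorff space with $\dim X\le n$. Then
there is a principal $\RR^{n+1}$-bundle $P\to X$ such that $P$ is locally compact
and Hausdorff. If $X$ is a smooth manifold, then the bundle can be chosen smooth.
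\end{thm}

\begin{proof}
Cover $X$ by Hausdorff open sets $U_1,U_2,\dots$. We construct Hausdorff
principal bundles $P_i$ over $X_i=U_1\cup\dots\cup U_i$, each extending the
previous one, starting with $P_1=U_1\times\RR^{n+1}$. Given $P_i$, let
$U=U_{i+1}$ and $W=X_i\cap U$, and let $\sigma:W\to P_i$ be a proper section as
in Lemma~\ref{lem:section}. Form $P_{i+1}$ from $P_i$ and $U\times\RR^{n+1}$ by
identifying $(w,v)\in W\times\RR^{n+1}$ with $\sigma(w)+v$.

Both pieces are open and Hausdorff. So if two points of $P_{i+1}$ cannot be
separated, they have the form $p\in P_i$ and $(u,v)$ with $u\in U\setminus W$.
There are then $(w_k,v_k)\in W\times\RR^{n+1}$ such that $(w_k,v_k)\to(u,v)$ and
$\sigma(w_k)+v_k\to p$. Hence $\sigma(w_k)\to p-v$, and a subsequence of $(w_k)$
converges in $W$. Since $U$ is Hausdorff, this forces $u\in W$, a contradiction.
Thus $P_{i+1}$ is Hausdorff.

Let $P=\bigcup_iP_i$. Any two points of $P$ lie in one of the open sets $P_i$, so
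$P$ is Hausdorff, and it is locally compact because it is locally trivial. In
the smooth case, replace $\sigma$ at each step by a smooth section $\sigma'$ with
$|\sigma'-\sigma|\le1$. Such a section exists because $W$ is a Hausdorff
manifold, and it is still proper.
\end{proof}

The theorem has a consequence for $C^*$-algebras. An action of $H$ on $P$ is
\emph{Cartan} if each point has a neighbourhood $U$ for which
$\{h:hU\cap U\ne\emptyset\}$ is relatively compact \cite{Pal}. A \emph{Fell
algebra} is a $C^*$-algebra $A$ such that near each point of $\widehat A$ some
positive element of $A$ is represented by rank-one projections. Its spectrum is
locally compact and locally Hausdorff. An Huef, Kumjian and Sims attach to a
separable Fell algebra a cohomology class $\delta(A)$ on $\widehat A$. They prove
that two such algebras are Morita equivalent exactly when some homeomorphism of
their spectra matches these classes \cite[Theorem~7.13]{aHKS}. For a free Cartan
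action, $C_0(P)\rtimes H$ is a Fell algebra with spectrum $P/H$, and its class is
zero \cite[Proposition~7.11]{aHKS}.

\begin{cor}\label{cor:fell}
Let $A$ be a separable Fell algebra with $\dim\widehat A\le n$. Then
$\delta(A)=0$ if and only if $A$ is Morita equivalent to
$C_0(P)\rtimes\RR^{n+1}$ for a free Cartan action on a locally compact,
Hausdorff space $P$.
\end{cor}

\begin{proof}
The ``if'' part follows from the results just quoted. For the converse, apply
Theorem~\ref{thm:upper} to $\widehat A$. The action on a principal bundle is free
and Cartan, so $A$ and $C_0(P)\rtimes\RR^{n+1}$ have the same spectrum and both
have class zero.
\end{proof}

\section{Manifolds without twistors}\label{sec:lower}

We now show that the fibre in Theorem~\ref{thm:upper} cannot be made smaller,
even if the bundle is allowed to have an arbitrary structure group.

Fix $n\ge1$. Let $E=\{x\in\RR^{n+1}:\sum_ix_i=1\}$, and let $\Delta^\circ\subset
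E$ be the open simplex on which all coordinates are positive. For $x\in E$, let
$I(x)$ be the nonempty set of indices $i$ at which $x_i$ is largest. Define an
equivalence relation $\approx_x$ on $S=\{\pm1\}^{n+1}$ by
\[
\eps\approx_x\eps'\quad\Longleftrightarrow\quad
x\in\Delta^\circ\ \text{ or }\ \eps_i=\eps'_i\text{ for all }i\in I(x).
\]
Since $I(x')\subset I(x)$ for $x'$ near $x$, the set $\{x:\eps\approx_x\eps'\}$
is open for all $\eps,\eps'$.

Choose disjoint open balls $B_1,B_2,\dots$ in $\RR^n\setminus\{0\}$ such that
every neighbourhood of $0$ contains all but finitely many of them, and choose
homeomorphisms $e_j:E\to B_j$. Let $M_n$ be the quotient of $\RR^n\times S$
obtained by identifying $(e_j(x),\eps)$ with $(e_j(x),\eps')$ whenever
$\eps\approx_x\eps'$. The $2^{n+1}$ copies of $\RR^n$ are glued along open sets
by identity maps. So they are the charts $\kappa_\eps:\RR^n\to M_n$ of a
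connected, orientable, smooth $n$-manifold.

\begin{thm}\label{thm:lower}
Let $\pi:P\to M_n$ be a bundle with fibre $\RR^k$. If $P$ is Hausdorff, then
$k\ge n+1$. In particular, $M_1$ is not the base of a fibration of a Hausdorff
surface by lines.
\end{thm}

\begin{proof}
The bundle is trivial over each chart, so there are continuous maps
$\tau_\eps:\RR^n\to P$ with $\pi\circ\tau_\eps=\kappa_\eps$. The points
$\tau_\eps(0)$ lie in different fibres. Since $P$ is Hausdorff, we can fix $j$
such that the sets $\tau_\eps(B_j)$, $\eps\in S$, are pairwise disjoint. Write
$[x,\eps]$ for $\kappa_\eps(e_j(x))$.

Consider the $n$-sphere $\Sigma=\{z\in\RR^{n+1}:\sum_i|z_i|=1\}$, with facets
$\Sigma_\eps=\{z\in\Sigma:\eps_iz_i\ge0\text{ for all }i\}$. Let $a=1/(2n+2)$,
and for $z\in\Sigma$ and $u\in[0,1/2]$ define $x^u(z)\in E$ by
\[
x^u(z)_i=(1-u)\frac{\max(|z_i|-a,0)}{\sum_l\max(|z_l|-a,0)}+\frac{u}{n+1}.
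\]
Then $x^u(-z)=x^u(z)$, and $z_i\ne0$ for all $i\in I(x^u(z))$. So the formulas
\[
\varphi_u(z)=[x^u(z),\eps]\quad\text{for }z\in\Sigma_\eps
\]
agree where the facets overlap, and they define a homotopy
$\varphi_u:\Sigma\to M_n$.

The simplices $C_\eps=\{z\in\Sigma:\eps_iz_i\ge a\text{ for all }i\}$ are
disjoint, and on $C_\eps$ the map $z\mapsto\tau_\eps(e_j(x^0(z)))$ is a lift of
$\varphi_0$. The fibre is contractible and $\bigcup_\eps C_\eps$ is a
subpolyhedron of $\Sigma$, so these lifts extend to a lift $T_0:\Sigma\to P$ of
$\varphi_0$. We claim that $T_0(z)\ne T_0(-z)$ for all $z$. If $z\in C_\eps$,
then $-z\in C_{-\eps}$, and the claim follows from the choice of $j$. If
$z\in\Sigma_\eps\setminus C_\eps$, then $x=x^0(z)$ has a zero coordinate. Hence
$\eps\not\approx_x-\eps$, and already $\varphi_0(z)\ne\varphi_0(-z)$.

Lift the homotopy $\varphi_u$ to a homotopy $T_u$ starting at $T_0$. Since $P$ is
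Hausdorff, the set $\{(z,u):T_u(z)=T_u(-z)\}$ is closed, hence compact, and it
contains no point with $u=0$. So there is $u>0$ such that $T_u(z)\ne T_u(-z)$ for
all $z$. For this $u$ we have $x^u(z)\in\Delta^\circ$. Therefore
$\varphi_u(z)=\varphi_u(-z)$, and $\varphi_u$ takes its values in a single chart.
The fibre coordinate of $T_u$ in a trivialisation over that chart is a continuous
map $\Sigma\to\RR^k$ which identifies no pair of antipodal points. By the
Borsuk-Ulam theorem, $k\ge n+1$.
\end{proof}

\begin{remark}
For $n=1$ the obstruction is easy to picture. Over the interval $\Delta^\circ$,
each line of the fibration crosses the four disjoint transversals $\tau_\eps$,
always in the same order. At either end of the interval the line breaks into two
lines, each meeting two of the transversals, and these must be the first two and
the last two. But $M_1$ prescribes different pairings at the two ends.
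\end{remark}

\section{Proper cocycles and transformation groups}\label{sec:cocycles}

We turn to a general \'etale relation $G$ on $Y$. A \emph{cocycle} is a
continuous map $c:G\to\RR^N$ such that $c(x,z)=c(x,y)+c(y,z)$. We call $c$
\emph{proper} if $(r,c,s):G\to Y\times\RR^N\times Y$ is a proper map. The next
lemma is the usual Mackey-range construction; compare \cite[\S1]{KS}.

\begin{lemma}\label{lem:range}
If $G$ has a proper cocycle $c:G\to\RR^N$, then $G$ is equivalent to a free
action of $\RR^N$ on a space $P$ which is locally homeomorphic to $Y\times\RR^N$.
\end{lemma}

\begin{proof}
Let $G$ act on $Z=Y\times\RR^N$ by $(x,y)\cdot(y,v)=(x,c(x,y)+v)$. This action is
free because $G$ is principal, and proper because $c$ is. Hence
$P=G\backslash Z$ is locally compact and Hausdorff, and since $G$ is \'etale the
quotient map $q:Z\to P$ is a local homeomorphism. Translation in the second
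variable commutes with $G$, and so induces a continuous action of $\RR^N$ on $P$.
If $q(y,v+w)=q(y,v)$, then $w=c(y,y)=0$, so this action is free. Its
transformation groupoid acts on $Z$ by translation, with fibre map $q$. That
action is free and proper with orbit space $Y$, so $Z$ is an equivalence.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $G$ is equivalent to an action of a locally compact group $H$ with polynomial
growth of degree at most $d$, then $G$ has polynomial growth of degree at
most~$d$.
\end{lemma}

\begin{proof}
An equivalence $Z$ carries commuting free and proper actions of $G$ on the left
and $H$ on the right, and the open map $Z\to Y$ identifies $Z/H$ with $Y$. Let
$K\subset G$ be compact and put $C=r(K)\cup s(K)$. Choose a compact set
$C'\subset Z$ whose image contains $C$, and for each $y\in C$ choose $y'\in C'$
over $y$. For $g=(x,y)$ with $x,y\in C$, define $c(g)\in H$ by
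$g\cdot y'=x'\cdot c(g)$. Then $c$ is multiplicative, though perhaps not
continuous.

Since $H$ acts properly, $c(K)$ lies in a compact symmetric neighbourhood $V$ of
the identity. Since $G$ acts properly, $c^{-1}(V^2)$ is relatively compact, and
so meets each fibre of $s$ in at most $M$ points, say. Fix $y$ and $m$. The sets
$Vc(g)$ for $g\in K^my$ lie in $V^{m+1}$, and if $Vc(g)$ meets $Vc(g')$ then
$c(g'g^{-1})\in V^2$. So no point lies in more than $M$ of them. If $\lambda$ is
a right Haar measure, it follows that $|K^my|\,\lambda(V)\le M\lambda(V^{m+1})$.
\end{proof}

\section{Clusters and bump functions}\label{sec:clusters}

Throughout this section $G$ is an \'etale relation on a compact space $Y$ with
$\dim Y\le n$, and $G$ has polynomial growth of degree at most $d$, where $d$ is
a nonnegative integer. We put
\[
\rho=d+3,\qquad m=4\rho+1,\qquad\mu=2^nm.
\]
The aim is to construct, at every large scale, continuous bump functions on the
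orbits which overlap at most $\mu$ times. We first need a metric.

\begin{lemma}\label{lem:length}
There is a proper continuous function $\ell:G\to[0,\infty)$ which restricts to a
metric on each orbit, satisfies $\ell\ge1$ on $G\setminus Y$, and whose balls
$B(x,t)=\{y:\ell(y,x)\le t\}$ satisfy $|B(x,t)|\le t^\rho$ for all $x\in Y$ and
$t\ge2$.
\end{lemma}

\begin{proof}
Choose a proper continuous function $w_0:G\setminus Y\to[1,\infty)$ which is
invariant under inversion. Let $K_j=\{w_0\le j\}$, and choose constants
$C_1\le C_2\le\cdots$ for these sets as in Definition~\ref{dfn:growth}. Choose a
continuous function $\theta$ on $[1,\infty)$ with
$\theta(u)\ge\max(u,C_{\lceil u\rceil})$, and let $w=\theta\circ w_0$. If the
compact set $\{w\le t\}$ is nonempty, then it lies in some $K_j$ with $C_j\le t$.

Put $\ell=0$ on $Y$. For $g\notin Y$, let $\ell(g)$ be the least value of
$\sum_iw(g_i)$ over all factorisations $g=g_1\cdots g_k$ with $g_i\notin Y$. The
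least value exists because $g$ has only finitely many factorisations of bounded
weight. This gives a metric on each orbit. The composable tuples of weight at
most $t$ form a compact set, so $\{\ell\le t\}$ is compact. Thus $\ell$ is lower
semicontinuous. It is upper semicontinuous because products of open sets are
open, and so it is continuous and proper. Finally, a tuple of weight at most $t$
has at most $t$ entries, all in $\{w\le t\}$. Hence
$|B(x,t)|\le1+\sum_{1\le k\le t}tk^d\le t^{d+3}$ for $t\ge2$.
\end{proof}

We fix such a function $\ell$. The next lemma is a general-position statement of
a kind which is familiar for free actions on finite-dimensional spaces; compare
\cite{Lin,Sza}.

\begin{lemma}\label{lem:generic}
Let $K\subset G$ be compact and let $q\ge1$. There is a dense set of
$h\in C(K,\RR^q)$ such that, for every orbit $O$, there are at most $n$ pairs
$(g,i)$ with $g\in K$, $s(g)\in O$ and $h_i(g)\in\ZZ$.
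\end{lemma}

\begin{proof}
Fix a countable family of compact bisections which contains a neighbourhood base
at each point of $G$. Choose members $V_j,W_j$ of this family and indices
$i_j\in\{1,\dots,q\}$, for $0\le j\le n$, such that the sets $V_j\times\{i_j\}$
are pairwise disjoint. Let $F$ be the set of $y\in Y$ such that for each $j$
there are $k_j\in W_j$ and $g_j\in V_j\cap K$ with $s(k_j)=y$ and
$s(g_j)=r(k_j)$. Then $F$ is compact, and $\gamma_j:y\mapsto g_j$ is a continuous
injection of $F$ into $V_j\cap K$.

By the Tietze extension theorem, the bounded linear map
\[
C(K,\RR^q)\to C(F,\RR^{n+1}),\qquad h\mapsto(h_{i_j}\circ\gamma_j)_{j=0}^n,
\]
is surjective, and hence open. So by (D1) and~(D4), for each $a\in\ZZ^{n+1}$ the
functions $h$ whose image omits the value $a$ form a dense open set. There are
countably many choices of $V_j$, $W_j$, $i_j$ and $a$, so the intersection of all
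these sets is dense. Any $n+1$ distinct pairs $(g_j,i_j)$ over a single orbit
have the form $(\gamma_j(y),i_j)$ for some such choice and some $y\in F$. Hence
every $h$ in the intersection has the required property.
\end{proof}

\begin{prop}\label{prp:clusters}
For every sufficiently large integer $t$ there is a compact set $A\subset G$ such
that
\begin{enumerate}
\item $r(A)=Y$, and $\ell<4t^2$ on $A$; and
\item for each $x\in Y$ there are at most $\mu$ points $z$ such that
$(x',z)\in A$ for some $x'\in B(x,t/2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L=4t^2$, $K=\{\ell\le L\}$ and $\eta=t^{-1/2}$. We assume that $t\ge2$ is so
large that $(1+\eta)^t>L^\rho$.

\emph{Colours and approximate balls.} The set $\{0<\ell\le3L\}$ is compact, and
$r$ and $s$ differ at each of its points. So there are continuous functions
$h_2,\dots,h_q$ on $Y$ such that $\max_{i\ge2}|h_i(x)-h_i(y)|\ge3$ whenever
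$0<\ell(x,y)\le3L$. Extend them by zero to $K$, and put $h_1=\ell|_K$. Now perturb
each coordinate by less than $1/2$ so that $h=(h_1,\dots,h_q)$ satisfies the
conclusion of Lemma~\ref{lem:generic}.

The \emph{colour} of $z\in Y$ is
$(\lfloor h_2(z)\rfloor,\dots,\lfloor h_q(z)\rfloor)$. There are finitely many
colours, say $Q$, and we list them in a fixed order. Distinct points of an orbit
with the same colour are more than $3L$ apart. For $0\le j\le t$, let
\[
N_j(z)=\{x\in B(z,L):h_1(x,z)<3tj+1\}.
\]
Since $|h_1-\ell|<1/2$, we have $z\in N_0(z)$ and $N_t(z)\subset B(z,L-1)$, and
for $j<t$ every point within $2t$ of $N_j(z)$ lies in $N_{j+1}(z)$.

\emph{The clustering rule.} On each orbit we carry out $m$ rounds, each
consisting of one step for each colour. At any time a point is \emph{free},
\emph{waiting}, or \emph{assigned} to a centre. At the start of each round all
unassigned points are made free. Let $W$ be the set of free points just before
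the step for a given colour. For each $z\in W$ of that colour, take the least
$j<t$ such that
\begin{equation}\label{eq:carve}
|W\cap N_{j+1}(z)|\le(1+\eta)\,|W\cap N_j(z)|.
\end{equation}
There is such a $j$ because $z\in W\cap N_0(z)$ and
$|N_t(z)|\le L^\rho<(1+\eta)^t$. The points of $W\cap N_j(z)$ are assigned to
$z$, and form a \emph{cluster}. The other points of $W\cap N_{j+1}(z)$ are made
to wait, and form the \emph{rim} of the cluster. The sets $N_t(z)$ for different
$z$ of the same colour are more than $L$ apart, so these operations do not
interfere with each other.

No point is free after the step for its own colour. So the points left unassigned
by a round are those in its rims. Also, distinct clusters from the same round are
more than $2t$ apart.

We claim that every point $x$ is eventually assigned. Give each point $y$ in the
orbit of $x$ the weight $e^{-\ell(x,y)/L}$. The total weight is at most
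$\sum_{i\ge0}e^{-i}((i+1)L)^\rho=CL^\rho$, where $C$ depends only on $\rho$. On a
ball of radius $L$ the weight varies by a factor of at most $e^2$. So by
\eqref{eq:carve}, each rim weighs at most $e^2\eta$ times as much as its cluster.
The clusters are disjoint, so each round multiplies the weight of the unassigned
set by at most $e^2\eta$. After $m$ rounds that weight is at most
\[
(e^2\eta)^mCL^\rho=e^{2m}4^\rho C\,t^{-1/2}.
\]
For large $t$ this is less than $1$, which is the weight of $x$. This proves the
claim.

Let $\zeta(x)$ be the centre to which $x$ is assigned. A ball of radius $t$ meets
at most one cluster from each round, so
\begin{equation}\label{eq:few}
|\zeta(B(x,t))|\le m\quad\text{for all }x\in Y.
\end{equation}
Let $A$ be the closure in $G$ of $\{(x,\zeta(x)):x\in Y\}$. Then
$A\subset\{\ell\le L-1\}$, so $A$ is compact and satisfies~(1).

\emph{Counting the outcomes near a point.} Fix $x\in Y$, put $T=3LmQ+t$, and let
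$x_1,\dots,x_p$ be the points of $B(x,T)$. Disjoint open bisections around the
elements $(x_i,x)$ give continuous maps $u\mapsto(\theta_iu,u)$ from an open
neighbourhood $U$ of $x$ to $G$, with $\theta_ix=x_i$. Since $\ell$ is continuous
and proper, we can shrink $U$ so that the following hold.
\begin{itemize}
\item[(a)] For $u\in U$, the points $\theta_iu$ are distinct and include every
point of $B(u,T)$.
\item[(b)] For $u\in U$ and all $i,k$, we have
$|\ell(\theta_iu,\theta_ku)-\ell(x_i,x_k)|<1/2$.
\item[(c)] If $\ell(x_i,x_k)<L$, then $(\theta_iu,\theta_ku)\in K$ for $u\in U$.
Moreover, each function $u\mapsto\lfloor h_l(\theta_iu,\theta_ku)\rfloor$ is
constant on $U$ unless $h_l(x_i,x_k)\in\ZZ$, in which case it takes at most two
values.
\end{itemize}
Call the list of all the integers in~(c) the \emph{type} of $u$. By the choice of
$h$, at most $2^n$ types occur. The type of $u$ determines the colour of each
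$\theta_iu$. It also determines whether $\theta_iu\in N_j(\theta_ku)$: this is
clear if $\ell(x_i,x_k)<L$, and otherwise $\theta_iu\notin N_j(\theta_ku)$
by~(b).

Suppose that $u,u'\in U$ have the same type. Say that an index $i$ \emph{agrees}
at a given time if $\theta_iu$ and $\theta_iu'$ are both free, are both waiting,
or are assigned to $\theta_ku$ and $\theta_ku'$ for the same $k$. We show by
induction that, after $a\le mQ$ steps, every $i$ with $\ell(x_i,x)\le T-3La$
agrees. This is trivial for $a=0$, and agreement is unaffected when the waiting
points are made free. The effect of a step on a point $y$ depends only on the
points $z$ with $y\in N_t(z)$, their colours, the sets $N_j(z)$, and which points
of these sets are free. All these points lie in $B(y,2L)$. If $y=\theta_iu$ and
$\ell(x_i,x)\le T-3L(a+1)$, then by (a) and~(b) they have the form $\theta_ku$
with $\ell(x_k,x)\le T-3La$. The same holds for $u'$. The type and the inductive
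hypothesis therefore match up the data for $\theta_iu$ and $\theta_iu'$, and $i$
agrees after $a+1$ steps.

It follows that, when $\ell(x_i,x)\le t/2$, the index $k$ for which
$\zeta(\theta_iu)=\theta_ku$ depends only on $i$ and the type of $u$. Let $J$ be
the set of all indices $k$ which arise in this way. By (b) and~\eqref{eq:few},
each type contributes at most $m$ of them, so $|J|\le2^nm=\mu$.

Finally, suppose that $(x_i,z)\in A$ with $\ell(x_i,x)\le t/2$. Then $z=x_k$ for
some $k$. The set $\{(\theta_iu,\theta_ku):u\in U\}$ is an open neighbourhood of
$(x_i,x_k)$ in $G$, so it contains an element $(y,\zeta(y))$. Hence $k\in J$,
which proves~(2).
\end{proof}

\begin{cor}\label{cor:bump}
For every sufficiently large integer $t$ there is a continuous function
$p:G\to[0,1]$ such that
\begin{enumerate}
\item $p(x,z)=0$ unless $\ell(x,z)<5t^2$;
\item for each $x$ there are at most $\mu$ points $z$ with $p(x,z)\ne0$, and at
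least one with $p(x,z)=1$; and
\item $|p(x,z)-p(y,z)|\le2\ell(x,y)/t$ whenever $x,y,z$ lie in one orbit.
\end{enumerate}
\end{cor}

\begin{proof}
Take $A$ as in Proposition~\ref{prp:clusters}, and let $E=\{\ell\le t/2\}$. Then
$EA$ meets each fibre of $r$ in at most $\mu$ points. Choose compact
neighbourhoods $A_1\supset A_2\supset\cdots$ of $A$ in $\{\ell<4t^2\}$ with
intersection $A$. By compactness, $\bigcap_iEA_i=EA$. Suppose that every $EA_i$
contained $\mu+1$ points of one fibre of $r$. Along a subsequence these would
converge to $\mu+1$ points of one fibre in $EA$, and the limits would be distinct
because $r$ is locally injective. This is impossible, so some $EA_i$ meets each
fibre in at most $\mu$ points.

Choose a continuous function $a:G\to[0,1]$ which equals $1$ on $A$ and vanishes
off $A_i$, and put
\[
p(x,z)=\max_{x'}\big(a(x',z)-2\ell(x,x')/t\big),
\]
where $x'$ runs over the orbit of $x$. Then $a\le p\le1$, and (3) follows from
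the triangle inequality. Points $x'$ outside $B(x,t/2)$ give negative values. So,
using bisections as in~(a) above, $p$ is locally the maximum of finitely many
continuous functions. Since $p$ vanishes off $EA_i$ and equals $1$ on $A$, it
satisfies (1) and~(2).
\end{proof}

We will also need to tell nearby centres apart using only polynomially many
labels.

\begin{lemma}\label{lem:labels}
Let $R\ge2$ be an integer and let $Q=(n+1)R^\rho$. There is a partition of unity
$\phi_1,\dots,\phi_Q$ on $Y$ such that each point lies in at most $n+1$ of the
supports, and no support contains points $x,y$ with $0<\ell(x,y)\le R$.
\end{lemma}

\begin{proof}
Let $E=\{0<\ell\le R\}$, and call $F\subset Y$ \emph{sparse} if $F\times F$ is
disjoint from $(r,s)(E)$. Since $E$ is compact, every compact sparse set has a
sparse open neighbourhood. In particular, $Y$ is the union of compact sparse sets
$C_1,\dots,C_p$. We show by induction that $Y_i=C_1\cup\dots\cup C_i$ is covered
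by $Q$ sparse open sets. The lemma then follows from~(D2).

The case $i=1$ is clear. Given such a cover of $Y_i$, use (D1) and~(D2) to write
$Y_i$ as a union of compact sparse sets $F_1,\dots,F_Q$ with each point in at
most $n+1$ of them. The sets $W_q=Y\setminus r(E\cap s^{-1}(F_q))$ are open. For
each $x$ there are fewer than $R^\rho$ points $y$ with $(x,y)\in E$, and so fewer
than $Q$ indices $q$ with $x\notin W_q$. Hence the $W_q$ cover $Y$, and $C_{i+1}$
is a union of compact sets $F'_q\subset W_q$. The sets $F_q\cup F'_q$ are compact
and sparse, and they cover $Y_{i+1}$. Enlarging them to sparse open sets
completes the induction.
\end{proof}

\section{A Haefliger-Reeb theorem for \'etale relations}\label{sec:main}

For the next two results we keep the hypotheses and notation of
Section~\ref{sec:clusters}, and put
\[
\nu=2\mu(n+1),\qquad D=(12\rho+2)\nu.
\]
We first separate the pairs of points whose distance lies in a given range.

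\begin{lemma}\label{lem:scale}
For every sufficiently large integer $t$ there is a continuous map $f:Y\to\RR^D$
such that $|f|\le t$ and, for $(x,y)\in G$,
\begin{enumerate}
\item $|f(x)-f(y)|\le\ell(x,y)$; and
\item $|f(x)-f(y)|\ge t^{1/2}/(2\nu)$ if $10t^2\le\ell(x,y)\le10t^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p$ as in Corollary~\ref{cor:bump}, and take $\phi_1,\dots,\phi_Q$ as in
Lemma~\ref{lem:labels} with $R=t^5$. For large $t$ we have
$\nu\le Q\le t^{6\rho}$.

Choose $e_1,\dots,e_Q$ independently and uniformly in the unit ball of $\RR^D$.
The probability that a given $e_q$ lies within $t^{-1/2}$ of the span of $\nu-1$
given others is at most $Ct^{-(D-\nu)/2}$, where $C$ depends only on $D$. There
are at most $Q^\nu\le t^{6\rho\nu}$ such events, and $(D-\nu)/2>6\rho\nu$. So for
large $t$ we can fix the $e_q$ so that none of them occurs. Then
\begin{equation}\label{eq:independent}
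\Big|\sum_qb_qe_q\Big|\ge t^{-1/2}\max_q|b_q|
\end{equation}
whenever at most $\nu$ of the real numbers $b_q$ are nonzero.

Define
\[
v(z)=\sum_q\phi_q(z)e_q\qquad\text{and}\qquad
f(x)=\frac{t}{4\mu}\sum_zp(x,z)v(z).
\]
Then $f$ is continuous, because it is the sum over the fibres of $r$ of a
compactly supported continuous function on $G$. Since $|v|\le1$, we have
$|f|\le t$. At most $2\mu$ points $z$ contribute to $f(x)-f(y)$, so (1) follows
from Corollary~\ref{cor:bump}(3).

Suppose that $10t^2\le\ell(x,y)\le10t^4$. By Corollary~\ref{cor:bump}(1), the
sets $\{z:p(x,z)\ne0\}$ and $\{z:p(y,z)\ne0\}$ are disjoint, and their union has
diameter at most $10t^4+10t^2\le t^5$. So each $\phi_q$ is nonzero at no more
than one point of this union. Therefore
\[
f(x)-f(y)=\frac{t}{4\mu}\sum_qb_qe_q,
\]
where each nonzero $b_q$ is a single term $p(x,z)\phi_q(z)$ or
$-p(y,z)\phi_q(z)$. At most $2\mu(n+1)=\nu$ of the $b_q$ are nonzero. Taking $z$
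with $p(x,z)=1$ shows that one of them is at least $1/(n+1)$. Now (2) follows
from~\eqref{eq:independent}.
\end{proof}

\begin{prop}\label{prp:cocycle}
There are a cocycle $c:G\to\RR^{4D}$ and a constant $C>0$ such that
\[
C^{-1}\ell(g)^{1/16}-C\le|c(g)|\le C\ell(g)\quad\text{for all }g\in G.
\]
In particular, $c$ is proper.
\end{prop}

\begin{proof}
Choose an integer $t_0\ge16$ such that Lemma~\ref{lem:scale} applies to all
integers $t\ge t_0$. Put $t_{k+1}=t_k^2$, and let $f_k$ be the map given by the
lemma for $t_k$. For $j=0,1,2,3$, define
\[
c_j(x,y)=\sum_{k\equiv j\ (\mathrm{mod}\ 4)}t_k^{-1/4}\big(f_k(x)-f_k(y)\big).
\]
The term with index $k$ has norm at most $t_k^{-1/4}\ell(x,y)$, and
$t_{k+1}^{1/4}\ge2t_k^{1/4}$. So the series converge uniformly on compact subsets
of $G$, and $c=(c_0,c_1,c_2,c_3)$ is a cocycle which satisfies the upper bound.

Suppose that $\ell(g)\ge10t_0^2$. Since $t_{k+1}^2=t_k^4$, there is $k$ with
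$10t_k^2\le\ell(g)\le10t_k^4$. Consider the series $c_j(g)$ with $j\equiv k$
modulo~$4$. The term with index $k$ has norm at least $t_k^{1/4}/(2\nu)$. The
later terms contribute at most
\[
2t_{k+4}^{-1/4}\ell(g)=2t_k^{-4}\ell(g)\le20.
\]
Since $|f_i|\le t_i$, the earlier terms, if there are any, contribute at most
$4t_{k-4}^{3/4}=4t_k^{3/64}$. Hence
\[
|c(g)|\ge\frac{t_k^{1/4}}{2\nu}-4t_k^{3/64}-20\ge\frac{t_k^{1/4}}{4\nu}-C',
\]
where $C'$ depends only on $\nu$. As $t_k^{1/4}\ge(\ell(g)/10)^{1/16}$, this gives
the lower bound, and enlarging $C$ takes care of the elements with
$\ell(g)<10t_0^2$. Since $\ell$ is proper, so is $c$.
\end{proof}

We now drop the standing hypotheses and prove the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be an \'etale relation on a finite-dimensional space $Y$. The following
are equivalent:
\begin{enumerate}
\item $G$ has polynomial growth;
\item $G$ has a proper cocycle with values in some $\RR^N$;
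\item $G$ is equivalent to a free action of some $\RR^N$ on a locally compact,
Hausdorff space $P$;
\item $G$ is equivalent to an action of a locally compact group of polynomial
growth.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, $N$ can be chosen to depend only on $\dim Y$
and the degree of growth. If $Y$ is a topological manifold, then $P$ can be
chosen to be a topological manifold.
\end{thm}

\begin{proof}
((1) $\Longrightarrow$ (2)) If $Y$ is compact, this is
Proposition~\ref{prp:cocycle}, with $N=4D$. Otherwise let $Y^+$ be the one-point
compactification of $Y$, and let $G^+$ be the topological disjoint union of $Y^+$
and $G\setminus Y$. This is an \'etale relation on $Y^+$ in which the point at
infinity is an orbit by itself, and $\dim Y^+=\dim Y$ by~(D1). A compact subset
of $G^+$ lies in the union of $Y^+$ and a compact set $K\subset G$, and we may
assume that $K$ contains $r(K)\cup s(K)$. Then
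$(Y^+\cup K)^my\subset\{y\}\cup K^my$, so $G^+$ has polynomial growth of the same
degree. Thus $G^+$ has a proper cocycle, and its restriction to $G$ is proper.

((2) $\Longrightarrow$ (3)) This is Lemma~\ref{lem:range}, which also gives the
last assertion.

((3) $\Longrightarrow$ (4)) The group $\RR^N$ has polynomial growth.

((4) $\Longrightarrow$ (1)) This is Lemma~\ref{lem:necessary}.
\end{proof}

The proof gives $N=O\big(2^n(n+1)(d+1)^2\big)$ in dimension $n$ and degree $d$.
Unlike the bound in Theorem~\ref{thm:upper}, this is not claimed to be optimal.

\begin{remark}\label{rmk:section}
The equivalence in Theorem~\ref{thm:main} can be realised by a cross-section. By
the Menger-N\"obeling theorem \cite[Chapter~V]{HW}, $Y$ embeds in a Euclidean
space, and adding a proper function as one more coordinate gives a proper
embedding $\iota$. Replace the proper cocycle $c$ by
$(x,y)\mapsto(c(x,y),\iota(x)-\iota(y))$, and $N$ by the new dimension. Then
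$(r,c):G\to Y\times\RR^N$ is injective and proper. With $q$ as in
Lemma~\ref{lem:range}, we have $q(x,v)=q(y,0)$ exactly when $(x,y)\in G$ and
$c(x,y)=v$. Since $q$ is open, it follows that $y\mapsto q(y,0)$ is a proper
injection. So $Y$ is a closed subset of $P$ which meets every orbit, and $(r,c)$
is an isomorphism of $G$ onto the reduction
$\{(x,v)\in Y\times\RR^N:x+v\in Y\}$ of the transformation groupoid.
\end{remark}

\begin{cor}\label{cor:nilpotent}
Let $\Gamma$ be a finitely generated, virtually nilpotent group acting freely on
a finite-dimensional, locally compact, Hausdorff space $Y$. Then the
transformation groupoid is equivalent to a free action of some $\RR^N$ on a space
$P$. In particular, $C_0(Y)\rtimes\Gamma$ is Morita equivalent to
$C_0(P)\rtimes\RR^N$.
\end{cor}

\begin{proof}
The transformation groupoid is an \'etale relation, and it has polynomial growth
because $\Gamma$ does. So Theorem~\ref{thm:main} applies. Equivalent groupoids
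with Haar systems have Morita equivalent $C^*$-algebras
\cite[Theorem~2.8]{MRW}.
\end{proof}

We finish with two examples which mark the limits of Theorem~\ref{thm:main}.

\begin{example}\label{ex:infinite}
The theorem fails for infinite-dimensional unit spaces. Let $X$ be the disjoint
union of the manifolds $M_n$ of Section~\ref{sec:lower}, let $Y$ be the disjoint
union of their charts, and let $\psi:Y\to X$ be the natural map. Then $R(\psi)$
has polynomial growth of degree $0$. Suppose that $Z$ is an equivalence between
$R(\psi)$ and an action of $\RR^N$ on $P$. The action of $\RR^N$ on $Z$ is free
and proper, so $Z\to Y$ is a principal bundle \cite{Pal}, and it is trivial
because $Y$ is paracompact. For each chart $U\subset Y$, the map $Z\to P$
restricts to an open equivariant injection of $U\times\RR^N$. Thus $P$ is a
Hausdorff principal $\RR^N$-bundle over $X$. This contradicts
Theorem~\ref{thm:lower} for $n\ge N$.
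\end{example}

\begin{example}\label{ex:heisenberg}
The group $\RR^N$ cannot be replaced by $\ZZ^N$, even when $Y$ is a Cantor set.
Let the integer Heisenberg group $\Gamma$ act by translation on its profinite
completion $Y$. This action is free. Suppose that $Z$ is an equivalence between
its groupoid and an action of $\ZZ^N$. The covering $Z\to Y$ has a continuous
section, so the construction in Lemma~\ref{lem:necessary} gives a continuous
cocycle $c:\Gamma\times Y\to\ZZ^N$ for which $c^{-1}(0)$ is compact. There is a
normal subgroup $\Gamma_0$ of finite index such that the locally constant
functions $c(\gamma,\cdot)$ are $\Gamma_0$-invariant for all $\gamma$ in a finite
symmetric generating set. By the cocycle identity this then holds for all
$\gamma\in\Gamma$. So for fixed $y$, the map $\gamma\mapsto c(\gamma,y)$ is a
homomorphism from $\Gamma_0$ to $\ZZ^N$. It vanishes on the infinite group
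$[\Gamma_0,\Gamma_0]$, which contradicts the compactness of $c^{-1}(0)$.
\end{example}

\end{document}
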